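\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{discussion}[theorem]{Notation and Discussion}
\numberwithin{equation}{section}

\begin{document}

\title[Annihilators and Cores via Noether Normalization]
{Annihilators in the Canonical Module and Cores, \\
via Noether Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13B21; Secondary 13A30, 13B22, 13H10}

\begin{abstract}
Fouli, Polini, and Ulrich computed the annihilators of the graded
components of the canonical module of a standard graded Cohen-Macaulay
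algebra as colon ideals. We derive their theorem from a degree count
in a free module over a Noether normalization. The same point of view
gives direct proofs of their formula for the core of a power of the
maximal ideal and of their characterization of Cayley-Bacharach sets
of points. No earlier result about cores or Rees algebras is used.
\end{abstract}

\maketitle

\section{Introduction}

This note grew out of the question why the canonical module should
control the core of a power of the maximal ideal. Let $R$ be a standard
graded Cohen-Macaulay algebra of dimension $d\geq 1$ over a field $k$,
with homogeneous maximal ideal $\m$, graded canonical module $\omega$,
and $a$-invariant $a$. Let $J$ be generated by a linear system of
parameters. The central result of Fouli, Polini, and Ulrich in
\cite{FPU2} is the formula
\begin{equation}\label{main}
\ann_R([\omega]_{\leq t}R)=\ann_R([\omega]_tR)
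=\bigoplus_i\,[J^{i+j-d+t+1}:\m^j]_i\,,
\end{equation}
valid for all $t$ and all $j\geq a+d$ \cite[2.7]{FPU2}. They apply it
to $\core(\m^n)$, the intersection of the reductions of $\m^n$, when
$k$ is infinite and either $\operatorname{char}k=0$ or $R$ is
geometrically reduced. In that setting $\core(\m^n)=\m^{nd+a+1}$ holds
for all $n\geq 1$ exactly when $[\omega]_{-a}R$ is faithful
\cite[4.4]{FPU2}. For a finite set of reduced points, the equality
$\core(\m)=\m^{a+2}$ detects the Cayley-Bacharach property
\cite[5.5]{FPU2}.

The original proof of \eqref{main} begins by determining the modules
$J^i\omega:_\omega\m^j$ \cite[2.3]{FPU2}. This requires a colon formula
for the canonical module of the extended Rees algebra of $\m$, an
identity from \cite{PUV} that trades powers of $J$ for powers of its
generators, and duality over Artinian reductions. We need none of
these. We regard the elements of $\omega$ as linear maps from $R$ to a
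Noether normalization, over which $R$ is free. A form lies in a given
power of $J$ precisely when all such maps of small enough degree vanish
on it, and a map that vanishes on $[R]_j$ for one $j\geq a+d$ is zero.
These two observations prove \eqref{main} (see Theorem~\ref{ann}).

The applications in \cite{FPU2} have a second ingredient, the formula
$\core(\m^n)=J^{nd+a+1}:\m^{a+d}$. It is deduced there from \cite{PUV}
and thereby rests on the general theory of cores (see
\cite{HySm1, HT, PU, FPU1}). We prove this formula as well, by moving
a system of parameters along a line and expanding a geometric series
(see Lemma~\ref{line} and Theorem~\ref{formula}). The argument involves
no induction on the dimension and no extension of the ground field.
The two applications follow under their original hypotheses (see
Theorem~\ref{faithful} and Corollary~\ref{CB}). We do not revisit the
degree bounds of \cite[Section 3]{FPU2}.

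Several of the ideas have precedents. The description of $\omega$ as a
dual over a Noether normalization is classical, and Geramita, Kreuzer,
and Robbiano used it to study sets of points \cite{GKR}. Hyry and Smith
introduced the method of computing a core by intersecting the
submodules $Q\omega$, for reductions $Q$, and they identified such
intersections with truncations of $\omega$ for section rings
\cite{HySm1, HySm2}. Pencils of reductions and powers of a single
element occur in the one-dimensional arguments of
\cite[Section 3]{PU} and \cite[Section 3]{HT}. The use of a primitive
element in positive characteristic comes from \cite{FPU1}.

\section{Which forms kill a component of the canonical module?}

We first set up the description of $\omega$ on which all proofs are
based. Powers of an ideal with exponent $\leq 0$ are understood to be
the unit ideal.

\begin{assumptions}\label{standard}
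Let $R$ be a standard graded Cohen-Macaulay algebra of dimension
$d\geq 1$ over an arbitrary field $k$. Denote its homogeneous maximal
ideal by $\m$ and its graded canonical module by $\omega$, and set
$a=-\min\{i\mid[\omega]_i\neq 0\}$. Let $J$ be the ideal generated by a
system of parameters $y_1,\ldots,y_d\in[R]_1$.
\end{assumptions}

\begin{discussion}\label{dual}
Let $x_1,\ldots,x_d\in[R]_n$ be a system of parameters, and give the
polynomial ring $A=k[x_1,\ldots,x_d]$ the grading induced by $R$. As
$R$ is Cohen-Macaulay, it has a homogeneous $A$-basis $e_1,\ldots,e_r$.
Since $\omega_A=A(-nd)$, we may identify
\[
\omega=\Hom_A(R,A(-nd)),\qquad (f\varphi)(g)=\varphi(fg)
\]
as graded $R$-modules \cite[3.6.12]{BH}. In particular,
\begin{equation}\label{degree}
\varphi([R]_l)\subset[A]_{l+s-nd}\qquad
\text{for }\varphi\in[\omega]_s\,.
\end{equation}
The coordinate functions $e_1^*,\ldots,e_r^*$ form an $A$-basis of
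$\omega$, and $\deg e_\nu^*=nd-\deg e_\nu\leq nd$. Hence
\begin{equation}\label{top}
[\omega]_{>nd}\subset(x_1,\ldots,x_d)\,\omega\,.
\end{equation}
In the case $A=k[y_1,\ldots,y_d]$ we also see that $y_1$ is regular on
$R$ and on $\omega$, and that $\max_\nu\deg e_\nu=a+d$.
\end{discussion}

This is all the preparation the main theorem needs.

\begin{theorem}[{\cite[2.7]{FPU2}}]\label{ann}
Adopt Assumptions~$\ref{standard}$, and let $t$ and $j\geq a+d$ be
integers. Then
\[
\ann_R([\omega]_{\leq t}R)=\ann_R([\omega]_tR)
=\bigoplus_i\,[J^{i+j-d+t+1}:\m^j]_i\,.
\]
\end{theorem}

\begin{proof}
For $s\leq t$, multiplication by $y_1^{t-s}$ embeds $[\omega]_s$ into
$[\omega]_t$. This gives the first equality.

For the second, use \ref{dual} with $A=k[y_1,\ldots,y_d]$. Let
$f\in[R]_i$ and set $p=i+j-d+t+1$. Since $[R]_j$ generates $\m^j$, it
suffices to show that
\[
f[R]_j\subset J^p
\iff \varphi(f[R]_j)=0\ \text{ for all }\varphi\in[\omega]_{\leq t}
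\iff f[\omega]_{\leq t}=0\,.
\]

Let $g\in[R]_{i+j}$ and $\varphi\in[\omega]_s$. By \eqref{degree} the
value $\varphi(g)$ lies in degree $i+j+s-d$, and this number is less
than $p$ exactly when $s\leq t$. If $g\in J^p=[A]_{\geq p}R$, then
$\varphi(g)\in[A]_{\geq p}$, so $\varphi(g)=0$ whenever $s\leq t$.
Conversely, if $[\omega]_{\leq t}$ vanishes on $g$, then every nonzero
coefficient in $g=\sum e_\nu^*(g)e_\nu$ has degree at least $p$, so
$g\in J^p$. This proves the first equivalence.

If $\psi\in\omega$ vanishes on $[R]_j$, then, because
$\deg e_\nu\leq a+d\leq j$, we have
\[
y_1^{\,j-\deg e_\nu}\,\psi(e_\nu)=\psi(y_1^{\,j-\deg e_\nu}e_\nu)=0
\]
for all $\nu$, and so $\psi=0$. Taking $\psi=f\varphi$ proves the
second equivalence.
\end{proof}

The next two corollaries read the theorem as a statement about a fixed
colon ideal.

\begin{corollary}\label{colon}
Under Assumptions~$\ref{standard}$, for all $i$ and all $j\geq a+d$,
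\[
J^i:\m^j=[\omega]_{\geq i-j+d}:_R\omega\,.
\]
\end{corollary}

\begin{proof}
A form of degree $l$ belongs to the right hand side if and only if it
kills $[\omega]_{\leq t}$ for $t=i-j+d-l-1$. Now apply
Theorem~\ref{ann}.
\end{proof}

\begin{corollary}\label{power}
Adopt Assumptions~$\ref{standard}$ and let $i$ and $j\geq a+d$ be
integers. Set $q=i-j+a+d$ and $H=\ann_R([\omega]_{-a}R)$. Then
$[J^i:\m^j]_{q-1}=[H]_{q-1}$, and the following are equivalent$\,:$
\begin{itemize}
\item[(a)] $[H]_{q-1}=0$
\item[(b)] $J^i:\m^j=\m^q$
\item[(c)] $J^i:\m^j$ is generated by forms of a single degree.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{ann}, $[J^i:\m^j]_l$ consists of the forms of degree
$l$ that kill $[\omega]_{\leq -a+q-1-l}$. Thus it equals $[R]_l$ for
$l\geq q$, equals $[H]_l$ for $l=q-1$, and is contained in $[H]_l$ for
$l<q-1$. If (a) holds, then $[H]_l=0$ for all $l\leq q-1$ because
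$y_1$ is regular on $R$, and (b) follows. Clearly (b) implies (c).
Finally, if (c) holds and (a) fails, then $J^i:\m^j$ is generated in a
degree less than $q$ and hence lies in $H$. This is impossible, since
the colon ideal contains a power of $y_1$, which is regular on
$\omega$.
\end{proof}

\section{The core of powers of the maximal ideal}

Recall that an ideal $I\subset\m^n$ is a \emph{reduction} of $\m^n$ if
$\m^{n(h+1)}=I\m^{nh}$ for some $h\geq 0$. The core is the intersection
of all reductions, homogeneous or not.

\begin{assumptions}\label{coreass}
We keep Assumptions~\ref{standard}. We further require that $k$ be
infinite, and that $\operatorname{char}k=0$ or $R$ be geometrically
reduced. For a given $n\geq 1$ we consider the graded module
\[
M=\bigcap_Q Q\omega\,,
\]
where $Q$ runs through the ideals generated by systems of parameters
in $[R]_n$.
\end{assumptions}

The point is to show that $[M]_{nd}=0$. Our first lemma says that the
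elements of this space vanish on powers of forms of degree $n$, and
the second one says that there are enough such powers.

\begin{lemma}\label{line}
Adopt Assumptions~$\ref{coreass}$ and let $A=k[x_1,\ldots,x_d]$ be as
in $\ref{dual}$. If $\varphi\in[M]_{nd}$, then $\varphi(z^m)=0$ for all
$z\in[R]_n$ and all $m\geq 0$.
\end{lemma}

\begin{proof}
Fix $c=(c_1,\ldots,c_d)\in k^d$, and use a bar for images in the finite
dimensional $k$-algebra $B=R/(x_1-c_1,\ldots,x_d-c_d)$. Each
$\psi\in\omega$ induces a $k$-linear map $\ol{\psi}:B\to k$, which
sends $\ol{g}$ to the value of the polynomial $\psi(g)\in A$ at $c$.

For all but finitely many $\lambda\in k$, the forms
$x_i-\lambda c_iz$ are a system of parameters and $1-\lambda\ol{z}$ is
a unit of $B$, since both conditions are open and hold at $\lambda=0$.
For such $\lambda$ the definition of $M$ allows us to write
\[
\varphi=\sum_{i=1}^d(x_i-\lambda c_iz)\,\psi_i
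\qquad\text{with }\psi_i\in[\omega]_{nd-n}\,.
\]
The image of $x_i-\lambda c_iz$ in $B$ is $c_i(1-\lambda\ol{z})$, and
$\psi_i(1)\in[A]_{-n}=0$ by \eqref{degree}. Therefore
\[
\ol{\varphi}\big((1-\lambda\ol{z})^{-1}\big)
=\sum_{i=1}^d c_i\,\ol{\psi_i}(1)=0\,.
\]
By Cramer's rule the left hand side is a rational function of
$\lambda$, whose power series expansion at $0$ is
$\sum_m\ol{\varphi}(\ol{z}^{\,m})\lambda^m$. This function has
infinitely many zeros, so all the coefficients vanish. Thus the
polynomial $\varphi(z^m)$ vanishes at every $c\in k^d$, and it is zero
because $k$ is infinite.
\end{proof}

\begin{lemma}\label{span}
Adopt Assumptions~$\ref{coreass}$ and set $V=\bigoplus_m[R]_{nm}$.
There is a system of parameters $x_1,\ldots,x_d\in[R]_n$ such that,
with $K$ the quotient field of $A=k[x_1,\ldots,x_d]$, the $K$-vector
space $K\otimes_AV$ is spanned by the powers $z^m$, where $z\in[R]_n$
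and $m\geq 0$.
\end{lemma}

\begin{proof}
The $k$-algebra $V$ is generated by $[R]_n$. In characteristic zero any
system of parameters will do, by the polarization identity
\[
m!\,z_1\cdots z_m=\sum_{S\subset\{1,\ldots,m\}}(-1)^{m-|S|}
\Big(\sum_{i\in S}z_i\Big)^m.
\]

Now let $R$, and hence $V$, be geometrically reduced. We use that a
finitely generated field extension is separable if and only if the
dimension of its module of differentials equals its transcendence
degree \cite[16.17]{E}. For every choice of the $x_i$ the $A$-module
$V$ is finite and torsionfree, so $K\otimes_AV$ is the total ring of
quotients $L$ of $V$. It is a finite product of fields $L_\nu$, each
separable of transcendence degree $d$ over $k$. The $d$-dimensional
$L_\nu$-spaces $\Omega_{L_\nu/k}$ are spanned by the differentials of
the elements of $[R]_n$. As $k$ is infinite, general elements
$x_1,\ldots,x_d$ of $[R]_n$ form a system of parameters whose
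differentials are a basis of each of these spaces. For this choice
$\Omega_{L_\nu/K}=0$, so every $L_\nu$ is separable over $K$.

Hence there are $\dim_KL$ distinct $K$-algebra maps from $L$ to an
algebraic closure of $K$. Any two of them agree only on a proper
$k$-subspace of $[R]_n$, so some $z\in[R]_n$ has $\dim_KL$ distinct
images. These are roots of the minimal polynomial of $z$ over $K$, and
therefore $L=K[z]$.
\end{proof}

We can now compute the core.

\begin{theorem}[{cf.\ \cite[4.2]{FPU2}}]\label{formula}
Under Assumptions~$\ref{coreass}$, for all $n\geq 1$,
\[
\core(\m^n)=[\omega]_{>nd}:_R\omega=J^{nd+a+1}:\m^{a+d}.
\]
\end{theorem}

\begin{proof}
The second equality is a case of Corollary~\ref{colon}.

Choose $A$ as in Lemma~\ref{span} and let $\varphi\in[M]_{nd}$. By the
two lemmas $\varphi$ vanishes on $V$. If $n$ does not divide $l$, then
$\varphi([R]_l)\subset[A]_l=0$ as well. Hence $[M]_{nd}=0$, and since
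$y_1$ is regular on $\omega$ we obtain $M\subset[\omega]_{>nd}$. Each
ideal $Q$ in the definition of $M$ is a reduction of $\m^n$, so
\[
\core(\m^n)\,\omega\subset M\subset[\omega]_{>nd}\,.
\]

Conversely, suppose that $f\omega\subset[\omega]_{>nd}$ and let $I$ be
any reduction of $\m^n$. We must show that $f\in I$. Let
$W\subset[R]_n$ be the space of degree $n$ components of elements of
$I$. From $\m^{n(h+1)}=I\m^{nh}$ we get $[R]_{n(h+1)}=W[R]_{nh}$. As
$k$ is infinite, $W$ therefore contains a system of parameters
$x_1,\ldots,x_d$. Pick $u_i\in I$ with $u_i-x_i\in\m^{n+1}$ and set
$U=(u_1,\ldots,u_d)$.

By \eqref{top} we have $[\omega]_l\subset U\omega+[\omega]_{>l}$ for
every $l>nd$. Iterating this and applying Krull's intersection theorem,
we see that $[\omega]_{>nd}\subset U\omega_\m$. In the same way
$[R]_l\subset UR_\m$ for $l\gg 0$, so the $u_i$ are a system of
parameters of $R_\m$. Thus $\omega_\m/U\omega_\m$ is the canonical
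module of $R_\m/UR_\m$, and in particular it is faithful over this ring
\cite[3.3.4 and 3.3.5]{BH}. Since $f$ kills it, $f\in UR_\m\subset
IR_\m$. As $I$ is $\m$-primary, $f\in I$.
\end{proof}

The criterion for the core to be a power of $\m$ follows at once. The
restriction on $n$ in item (c) is satisfied by all $n\gg 0$.

\begin{theorem}[{\cite[4.4]{FPU2}}]\label{faithful}
Adopt Assumptions~$\ref{coreass}$ and set $H=\ann_R([\omega]_{-a}R)$.
The following are equivalent$\,:$
\begin{itemize}
\item[(a)] $H=0$, that is, $[\omega]_{-a}R$ is faithful
\item[(b)] $\core(\m^n)=\m^{nd+a+1}$ for all $n\geq 1$
\item[(c)] $\core(\m^n)$ is generated by forms of a single degree, for
some $n\geq 1$ such that $H$ is generated in degrees $\leq nd+a$.
\end{itemize}
If $d=1$, then every $n\geq 1$ satisfies the restriction in
{\rm (c)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{formula}, Corollary~\ref{power} applies to
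$\core(\m^n)$ with $q=nd+a+1$. It shows that (a) implies (b), and (b)
clearly implies (c). If (c) holds, the corollary gives $[H]_{nd+a}=0$.
As $y_1$ is regular on $R$, the ideal $H$ then vanishes in all degrees
$\leq nd+a$, so $H=0$.

Now let $d=1$ and $l\geq a+2$. Then $[R]_l=y_1[R]_{l-1}$ by \ref{dual},
and hence $[H]_l=y_1[H]_{l-1}$ because $y_1$ is regular on $\omega$.
Thus $H$ is generated in degrees $\leq a+1$.
\end{proof}

\section{The core of a set of points}

\begin{discussion}\label{points}
Let $k$ be an infinite field and let $R$ be the homogeneous coordinate
ring of a set $X=\{P_1,\ldots,P_s\}$ of distinct $k$-rational points in
projective space. This ring is one-dimensional and embeds into a
product of polynomial rings over $k$. Hence it is geometrically reduced
and Cohen-Macaulay, and Assumptions~\ref{coreass} hold with $y=y_1$ any
linear form that vanishes at no point of $X$. One calls $X$
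\emph{Cayley-Bacharach} if the $s$ sets $X\setminus\{P_\nu\}$ share one
Hilbert function.

Scale the coordinates of the points so that $y(P_\nu)=1$. Evaluation at
the points is a ring map $R\to k^s$, and it identifies $[R]_l$ with a
subspace $E_l$ of $k^s$. These subspaces increase with $l$ and equal
$k^s$ for $l\gg 0$. By \ref{dual}, $\dim_kE_l$ is the number of
elements of degree $\leq l$ in a homogeneous $k[y]$-basis of $R$.
Therefore $E_l=k^s$ if and only if $l\geq a+1$.
\end{discussion}

\begin{corollary}[{\cite[5.5]{FPU2}}]\label{CB}
In the setting of $\ref{points}$, the set $X$ is Cayley-Bacharach if
and only if $\core(\m)=\m^{a+2}$.
\end{corollary}

\begin{proof}
We show that either condition holds if and only if $E_a$ contains none
of the standard basis vectors $\varepsilon_1,\ldots,\varepsilon_s$ of
$k^s$.

In degree $l$ the Hilbert function of $X\setminus\{P_\nu\}$ takes the
value $\dim_kE_l-1$ if $\varepsilon_\nu\in E_l$, and the value
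$\dim_kE_l$ otherwise. So $X$ is Cayley-Bacharach if and only if each
$E_l$ contains all or none of the $\varepsilon_\nu$. Since $E_l=k^s$
for $l>a$ and $E_l\subset E_a\neq k^s$ for $l\leq a$, this means that
$E_a$ contains none of them.

On the other hand, $\core(\m)=y^{a+2}R:\m^{a+1}$ by
Theorem~\ref{formula}. By Corollary~\ref{power} this ideal equals
$\m^{a+2}$ if and only if it vanishes in degree $a+1$. A form
$f\in[R]_{a+1}$ belongs to it exactly when
$f[R]_{a+1}\subset y^{a+2}[R]_a$, that is, when the ideal of $k^s$
generated by the image of $f$ lies in $E_a$. This image can be any
element of $E_{a+1}=k^s$. Hence $\core(\m)=\m^{a+2}$ if and only if
$E_a$ contains no nonzero ideal of $k^s$, or equivalently, no
$\varepsilon_\nu$.
\end{proof}

Combining Corollary~\ref{CB} with the case $d=1$ of
Theorem~\ref{faithful}, one also recovers the theorem of Geramita,
Kreuzer, and Robbiano that $X$ is Cayley-Bacharach if and only if
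$[\omega]_{-a}R$ is faithful \cite[3.5]{GKR}.

\end{document}
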